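# An intrinsic characterization of sc-Fredholm sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The implicit function theorem of polyfold theory requires a filling and a contraction normal form. We show that both can be constructed from coordinate-independent elliptic estimates. Up to a shift of two levels, a section is sc-Fredholm if and only if it is elliptic and its nondegenerate zeros persist away from the boundary and a closed set covered by countably many hypersurfaces. At nodal or broken configurations, therefore, only estimates and the index have to be checked. We deduce a gluing criterion without fillings, and show that the sc-Fredholm property is preserved by composition and by restriction to slices. The persistence hypothesis cannot be dropped: there is an elliptic sc-smooth closed embedding with everywhere invertible differential and nowhere dense image. We also answer two questions of Filippenko, Zhou and Wehrheim.

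## 1. Introduction

### 1.1 Previous results

Hofer, Wysocki and Zehnder [HWZ1, HWZ] proved an implicit function theorem and a perturbation theorem for *sc-Fredholm* sections. Their definition is extrinsic. One must extend the section from a retract to the ambient space by a *filling*, and then find coordinates in which the filling is a contraction perturbation of a projection. The following is known about these requirements.

- Filippenko, Zhou and Wehrheim [FZW] showed that Fredholm linearizations alone give no implicit function theorem. They also showed that the norm continuity of the differential supplied by the normal form is not coordinate invariant. They asked whether an everywhere invertible differential forces local bijectivity [FZW, §2], and whether a zero set can branch when all partial differentials are surjective [FZW, Remark 2.6].
- Wehrheim [W] gave a sufficient condition for the normal form of a map that is already filled. It requires classical differentiability in all but finitely many directions, with uniform continuity conditions on the differential.
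- Gerstenberger [G] built an invariant Fredholm theory in a different category, that of tame Fréchet spaces, using the Nash–Moser theorem. He points out that the sc-Fredholm definition leaves even closure under composition unclear.
- Filippenko [F] proved that transverse finite-codimensional constraints preserve the sc-Fredholm property. He assumes that the coordinate change to the normal form is linear and compatible with the constraint.

We characterize sc-Fredholm sections without reference to fillings or special coordinates. No tame estimates or smoothing operators are used.

### 1.2 Definitions

We use the language of [HWZ]. Throughout, $X$ is a tame M-polyfold, possibly with boundary and corners, and $f$ is an sc-smooth section of a strong bundle $\mathcal W\to X$. **We assume that the model spaces of $X$ have reflexive levels.** This covers the usual weighted Sobolev scales.

We write $X^k$ and $f^k$ for the *lifts* obtained by discarding the first $k$ levels. "Near $p$ on level $m$" means in a sufficiently small level-$m$ neighbourhood of $p$. These neighbourhoods and the constants $C$ may depend on $p$ and $m$.

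In a chart, $X$ is a retract $O=r(U)$, with $U$ relatively open in a partial quadrant of an sc-Banach space $E$. The fibre over $x$ is $\rho(x)F$, where $\rho(x)$ is a projection and $(x,v)\mapsto\rho(x)v$ is sc-smooth both as a map $U\oplus F\to F$ and as a map $U\oplus F^1\to F^1$. We extend $f$ and $\rho$ from $O$ to $U$ by composing with $r$. An *sc$^+$-section* is a section that is sc-smooth into $F^1$. At a smooth point $x$, put $f'(x)=\rho(x)Df(x)|_{T_xO}$.

**Definition 1.1.** The section $f$ is *elliptic* if the following hold for every smooth point $p$ and every $m\ge0$.

- **(E0)** $f$ is regularizing: if $x\in O_m$ and $f(x)\in F_{m+1}$, then $x\in O_{m+1}$.
- **(E1)** Let $x\in O$ be near $p$ on level $m+1$. If $x_j\to x$ in $O_m$ and $f(x_j)\to f(x)$ in $F_{m+1}$, then $x_j\to x$ in $O_{m+1}$.
- **(E2)** For $x,x'\in O$ near $p$ on level $m+2$,
$$\|x-x'\|_{m+1}\le C\big(\|f(x)-f(x')\|_{m+1}+\|x-x'\|_m\big).$$
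- **(E3)** The operators $f'(x)$, $x\in O_\infty$, are sc-Fredholm, and their index is locally constant on $O_\infty$.

These conditions do not depend on the chart (§2).

**Definition 1.2.** Let $p$ be an interior smooth point. A *deformation* of $f$ at $p$ is a family of sections of $\mathbb R^d\oplus\mathcal W$ of the form
$$\sigma_t(x,\lambda)=(0,f(x))+s(x,\lambda,t).$$
Here $s$ is an sc$^+$-section defined near $(p,0,0)$ in $X^k\times\mathbb R^b\times\mathbb R$, and $k,b,d\ge0$ are arbitrary. The deformation is *nondegenerate* if $\sigma_0$ vanishes at $(p,0)$ and its linearization there is an sc-isomorphism.

We call $f$ *persistent at $p$* if every nondegenerate deformation has, for all small $|t|$, a zero that tends to $(p,0)$ on level $k$ as $t\to0$.

Persistence is local and is unchanged by lifting. It is automatic at *classical points*, meaning points with a chart in which $r$ and $\rho$ are identities and $f$ is $C^1$ near $p$ on each level. Indeed, $\sigma$ is then $C^1$ on level $k+1$, and the ordinary implicit function theorem applies.

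**Definition 1.3.** A *hypersurface* is a set $\{x\in V_\infty:\phi(x)=0\}$, where $V\subset X$ is open, $\phi:V\to\mathbb R$ is sc-smooth, and $d\phi\ne0$ at every point of this set. A closed subset of $X_\infty$ is *thin* if it is locally covered by countably many hypersurfaces.

The example to keep in mind is the nodal locus, where some gluing parameter vanishes. Near a curve without nodes one can fix the underlying smooth surface, and the Cauchy–Riemann operator is then classical.

### 1.3 Results

**Theorem A.**

1. *If $f$ is sc-Fredholm, then it is elliptic, and it is persistent at every interior smooth point.*
2. *If $f$ is elliptic, and is persistent at every interior smooth point outside a thin set, then $f^2$ is sc-Fredholm. Moreover, at every smooth point $f^2$ has a filling which becomes $(c,w)\mapsto(a(c,w),w)$ after subtracting an sc$^+$-section and changing coordinates in the base. Here $c$ and $a$ are finite-dimensional.*

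In particular, suppose $f$ is classical away from the boundary and a thin set. Then **some lift of $f$ is sc-Fredholm if and only if some lift is elliptic.** Lifting does not change the zero set of a regularizing section, and such shifts are standard [F, Z]. I do not know whether the shift or the reflexivity assumption can be removed.

For splicings, which are the retracts that arise in gluing, it suffices to compare points with the same gluing parameter.

**Theorem B.** *Let $a$ range over a relatively open subset of a finite-dimensional partial quadrant. Let $\Pi_a$ and $\rho_a$ be sc-smooth families of projections of sc-Banach spaces $H$ and $F$, where $H$ has reflexive levels. Let $O$ be open in $\{(a,w):\Pi_aw=w\}$, and let $f(a,w)=f_a(w)\in\rho_aF$ be sc-smooth and regularizing on $O$. Assume:*

1. *For each fixed $a$, the map $f_a$ is classically $C^1$ on some level.*
2. *The operators $Df_a(w):\Pi_aH\to\rho_aF$, $(a,w)\in O_\infty$, are sc-Fredholm of locally constant index.*
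3. *For every $p\in O_\infty$ and $m\ge0$,*
$$\|w-w'\|_{m+1}\le C\big(\|f_a(w)-f_a(w')\|_{m+1}+\|w-w'\|_m\big)$$
*whenever $(a,w),(a,w')\in O_{m+1}$ are near $p$ on levels $m$ and $m+1$ respectively.*

*Then $f^2$ is sc-Fredholm.*

No filling is assumed, and hypothesis 1 involves no uniformity in $a$.

Following [F], call $\tilde X\subset X$ a *slice* if, in suitable bundle charts, $\tilde X=O\cap\ker e$. Here $e:E\to\mathbb R^b$ is a coordinate projection, independent of the corner coordinates, with $e\circ r=e$.

**Corollary C.**

1. *If $f$ is sc-Fredholm and $\tilde X$ is any slice, then $(f|_{\tilde X})^2$ is sc-Fredholm.*
2. *If $f_1,f_2$ are composable sc-Fredholm maps between open subsets of sc-Banach spaces with reflexive levels, then $(f_2\circ f_1)^2$ is sc-Fredholm.*

By [F], transverse finite-codimensional constraints define slices of $X^1$ near their smooth points. Part 1 therefore removes both extra hypotheses of [F], at the cost of two further levels.

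Neither hypothesis of Theorem A(2) can be omitted.

**Theorem D.** *On the scale $E_m=H^m(S^1)$ there is an elliptic sc-smooth map $f:E\to E$ with the following properties.*

1. *For all $m$ and all $x\in E_{m+1}$, the operator $Df(x)$ is invertible on $E_m$. The maps $x\mapsto Df(x)^{\pm1}$ are $C^\infty$ from $E_{m+1}$ to $\mathcal L(E_m)$ with the operator norm.*
2. *For all $m$, the map $f$ is a homeomorphism of $E_m$ onto a closed, nowhere dense subset of $E_m$.*
3. *For every closed $S\subset\mathbb R^d$ there is a smooth map $y:\mathbb R^d\to E_\infty$ with $\{(t,x):f(x)=y(t)\}=S\times\{0\}$.*

For $S=(-\infty,0]$ this is a proper, everywhere nondegenerate family of equations whose only solution disappears. So estimates alone do not even give a degree modulo 2.

**Proposition E.** *There is an sc-smooth map $(t,x)\mapsto h_t(x)$ from $\mathbb R\oplus E$ to an sc-Hilbert space $E$, classically smooth for $t\neq0$, such that every $Dh_t(x)$ is an sc-isomorphism and $h^{-1}(0)$ branches at $(0,0)$. The map $(t,x)\mapsto(t,h_t(x))$ has everywhere invertible differential, but is neither locally injective nor locally surjective at $(0,0)$.*

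This answers both questions of [FZW].

To prove Theorem A(2), we solve the equation on the retract itself by the continuity method (§4). We then show that the solution is sc-smooth in the data (§5), and build a filling from it (§6).

## 2. Preliminaries

An *sc-smooth germ* at $0$ is defined like an sc-smooth map, except that the conditions on level $m$ are imposed only on a level-$m$ neighbourhood of $0$. This neighbourhood may shrink with $m$ [HWZ, §3.1].

An sc-smooth map or germ $\Psi$ is $C^1$ from level $m+1$ to level $m$ [HWZ, Ch. 1]. If $p$ is smooth, continuity of $(x,h)\mapsto D\Psi(x)h$ at $(p,0)$ bounds $D\Psi(x)$ on level $m$ for $x$ near $p$ on level $m+1$. Integrating along segments gives
$$\|\Psi(x)-\Psi(x')\|_m\le C\|x-x'\|_m\qquad\text{for $x,x'$ near $p$ on level $m+1$.}\tag{2.1}$$
For an sc$^+$-section $s$ and a strong bundle map $\Gamma$, this reads
$$\|s(x)-s(x')\|_{m+1}\le C\|x-x'\|_m,\qquad \|\Gamma(x)v-\Gamma(x')v'\|_{m+1}\le C\big(\|x-x'\|_m+\|v-v'\|_{m+1}\big),\tag{2.2}$$
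for $(x,v),(x',v')$ near a smooth point in $E_{m+1}\oplus F_{m+2}$.

It follows that (E2) is invariant under changes of chart and under addition of sc$^+$-sections. The same holds for (E0) and (E1) by sc-continuity. It holds for (E3) because linearizations change only by conjugation and by sc$^+$-operators.

We recall the definition from [HWZ, §3.1]. In a chart centred at a smooth point, a *filling* of $f$ is an sc-smooth germ $\bar f:U\to F$ such that:

- **(F1)** $\bar f=f$ on $O$ near $0$.
- **(F2)** If $x$ is near $0$ and $\bar f(x)=\rho(r(x))\bar f(x)$, then $x\in O$.
- **(F3)** The derivative at $0$ of $x\mapsto(1-\rho(r(x)))\bar f(x)$ restricts to an isomorphism $\ker Dr(0)\to\ker\rho(0)$.

A *basic germ* is an sc-smooth germ $(c,w)\mapsto(a(c,w),w-B(c,w))$ vanishing at $0$, with $c$ and $a$ finite-dimensional. For all $m$ and $\varepsilon>0$, the map $B$ must be $\varepsilon$-Lipschitz in $w$ on level $m$, near $0$ on level $m$.

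A section is *sc-Fredholm* if it is regularizing and, at each smooth point, it has in some chart a filling that is conjugate to a basic germ after subtraction of an sc$^+$-section.

We use two results from [HWZ, Ch. 3 and 5].

**(H1)** Sc-Fredholm sections remain sc-Fredholm under lifting, under adding finite-dimensional factors to the base or fibre, and under adding sc$^+$-sections. Their linearizations at smooth points are sc-Fredholm operators.

**(H2)** Let $f$ be sc-Fredholm and $f(p)=0$. Suppose $f'(p)$ is onto when restricted to the vectors tangent to all boundary faces through $p$. Then near $p$ the zero set is an sc-smoothly embedded finite-dimensional manifold with corners. At each of its points $x$, the operator $f'(x)$ is onto and its kernel is the tangent space.

## 3. Proof of Theorem A(1)

Condition (E0) is part of the definition. For persistence, view a nondegenerate deformation as a section in $(x,\lambda,t)$. By (H1) and (H2), its zero set is locally a curve on which $t$ is a coordinate.

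Conditions (E1) and (E2) at $p$ pass from a filling to its restriction to $O$. By §2 it suffices to check them for a basic germ at $0$.

**(E2).** Let $(c,w),(c',w')$ be near $0$ on level $m+2$. Put $y=w-B(c,w)$ and $y'=w'-B(c',w')$. The contraction property and (2.1) give
$$\|w-w'\|_{m+1}\le\|y-y'\|_{m+1}+\tfrac12\|w-w'\|_{m+1}+C|c-c'|,$$
which implies (E2).

**(E1).** Let $(c,w)$ be near $0$ on level $m+1$. Suppose $(c_j,w_j)\to(c,w)$ on level $m$, and $y_j:=w_j-B(c_j,w_j)\to w-B(c,w)$ on level $m+1$. The map $y_j+B(c_j,\cdot)$ is $\frac12$-Lipschitz on a fixed level-$(m+1)$ ball about $w$, and it moves $w$ by a distance $\varepsilon_j\to0$. Hence it has a fixed point within $2\varepsilon_j$ of $w$ on level $m+1$. By the contraction property on level $m$, this fixed point is $w_j$.

**(E3).** Nearby smooth points are joined by an sc-smooth path, obtained by applying $r$ to a segment. So let $(x_t)_{t\in\mathbb R}$ be an sc-smooth path and fix $t_0$. Choose a finite-dimensional space $N$ of smooth vectors in the fibre over $x_{t_0}$ so large that the sc-Fredholm section
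$$(x,n,t)\mapsto f(x)-\rho(x)\big(f(x_t)+n\big)$$
satisfies the hypothesis of (H2) at $(x_{t_0},0,t_0)$. Its linearization at the zero $(x_t,0,t)$ has index $\operatorname{ind}f'(x_t)+\dim N+1$. For $t$ near $t_0$ this is the dimension of the zero manifold, so it is constant. ∎

## 4. Solving the equation on the retract

In §§4–6, $f$ is elliptic and $p$ is a smooth point. Centre a tame chart at $p=0$, and shrink it so that only the corner coordinates vanishing at $p$ occur. Subtract the sc$^+$-section $\rho(x)f(p)$, so that $f(0)=0$. Write
$$T=T_0O,\qquad K=\rho(0)F,\qquad L=f'(0):T\to K.$$

### 4.1 The equation

By tameness, the corner coordinates are linearly independent on $T$. Append further functionals to obtain a bounded linear map $\pi:E_0\to\mathbb R^d$ that is onto on $T$ and injective on $\ker L$. The partial quadrant of $E$ is then $\pi^{-1}(Q)$ for a partial quadrant $Q\subset\mathbb R^d$.

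Choose a finite-dimensional complement $N\subset K_\infty$ of $L(T\cap\ker\pi)$ in $K$. Then
$$T\oplus N\to\mathbb R^d\oplus K,\qquad(h,n)\mapsto(\pi h,\,Lh-n)\tag{4.1}$$
is an sc-isomorphism. Choose an sc-splitting $F=N\oplus Y$, with projection $q:F\to Y$.

Our unknown is $u=(x,n)\in U\oplus N$ and our parameter is $z=(c,y)\in Q\oplus Y$. Define the sc-smooth map
$$\Phi(u,z)=\big(x-r(x),\ \pi x-c,\ f(x)-\rho(x)(y+n)\big).$$
A *solution* is a pair $(u,z)$ with $\Phi(u,z)=0$.

The operator $A=D_u\Phi(0,0)$ is
$$A(h,n)=\big(h-Dr(0)h,\ \pi h,\ L\,Dr(0)h-n\big).$$
By (4.1), it is bounded below on every level. Let $G(c,y)\in T\oplus N$ be the preimage of $(c,\rho(0)y)$ under (4.1). Then $D\Phi(0,0)(G\zeta,\zeta)=0$ for all $\zeta\in\mathbb R^d\oplus Y$.

**Lemma 4.1.** *For $m\ge1$ and $u,u',z$ near $0$ on level $m+1$,*
$$\|u-u'\|_m\le C\|\Phi(u,z)-\Phi(u',z)\|_m.\tag{4.2}$$

*Proof.* Let $R=\|\Phi(u,z)-\Phi(u',z)\|_m$. The first component of $\Phi$ gives
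$$\|x-x'\|_m\le R+\|r(x)-r(x')\|_m.$$
The third component and (2.2) give
$$\|f(x)-f(x')\|_m\le R+C\|u-u'\|_{m-1}.$$
Apply (E2) to $r(x),r(x')$, and apply (2.1) to $r$. Since $N$ is finite-dimensional, we obtain
$$\|u-u'\|_m\le C(R+\|u-u'\|_{m-1}).$$
Now $\Phi$ is $C^1$ from level $m$ to level $m-1$. So for any $\varepsilon>0$ we have, near $0$,
$$\|u-u'\|_{m-1}\le C\|A(u-u')\|_{m-1}\le CR+\varepsilon\|u-u'\|_m.$$
Take $\varepsilon$ small and absorb the last term. ∎

Estimate (4.2) has two consequences, valid for any sc-smooth germ $\Phi$ that satisfies it. Near $0$ on level $m+1$,
$$\|h\|_m\le C\|D_u\Phi(u,z)h\|_m\quad\text{for all $h$ on level }m,\tag{4.3}$$
$$\|u-u'\|_m\le C\|z-z'\|_m\quad\text{for solutions }(u,z),(u',z').\tag{4.4}$$
For (4.3), take difference quotients when $u$ is interior and $h$ is on level $m+1$, and then use density and continuity. For (4.4), write $\Phi(u,z)-\Phi(u',z)=\Phi(u',z')-\Phi(u',z)$ and use (2.1).

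**Lemma 4.2.** *If $(u,z)$ is a solution and $z$ lies on level $m$, then so does $u$. Suppose in addition that $u$ is near $0$ on level $m$. If $(u_j,z_j)$ are solutions with $u_j\to u$ on level $0$ and $z_j\to z$ on level $m$, then $u_j\to u$ on level $m$.*

*Proof.* Solutions satisfy $x\in O$ and $f(x)=\rho(x)(y+n)$. For $l<m$, the map $\rho:U_l\oplus F_{l+1}\to F_{l+1}$ is continuous. Hence (E0) and (E1) raise membership and convergence from level $l$ to level $l+1$. ∎

By Lemma 4.2 at $(0,0)$, there is $\eta>0$ such that every solution with $\|u\|_0,\|z\|_2\le\eta$ lies in an open level-$2$ neighbourhood where (4.3) and (4.4) hold for $m=1$. Call these solutions *small*. We also require $U$ to contain the closed level-$0$ ball of radius $\eta$ in the quadrant.

By (4.4), each $z$ has at most one small solution. Denote it by $g(z)=(\gamma(z),\nu(z))$. Then $g(0)=0$ and
$$\|g(z)-g(z')\|_1\le C\|z-z'\|_1.\tag{4.5}$$
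Choose $\delta\in(0,\eta)$ so that $\|g(z)\|_0\le\eta/2$ whenever $g(z)$ exists and $\|z\|_2<\delta$. Put
$$\mathcal B=\{z\in Q\oplus Y_2:\|z\|_2<\delta\},\qquad\mathcal A=\{z\in\mathcal B:g(z)\text{ exists}\}.$$

We record three facts.

- **(S1)** $\mathcal A$ is closed in $\mathcal B$. This follows from (4.5) and completeness.
- **(S2)** For $m\ge2$, the map $g$ is level-$m$ continuous on the part of $\mathcal A$ near $0$ on level $m$. This follows from (4.5) and Lemma 4.2, applied first at $(0,0)$ and then at $(g(z),z)$.
- **(S3)** Put $\iota(x)=(\pi x,qf(x))$. If $x\in O$ is near $0$ on level $2$, then $\iota(x)\in\mathcal A$ and $\gamma(\iota(x))=x$. Indeed, $(x,(1-q)f(x))$ is a small solution for this parameter.

### 4.2 Existence

**Lemma 4.3.** *Let $z\in\mathcal A$ be smooth. Then the section*
$$(x,n)\mapsto\big(\pi x-c,\ f(x)-\rho(x)(y+n)\big)\tag{4.6}$$
*over $O\times N$ has an sc-isomorphism as its linearization at $g(z)$. If moreover $\gamma(z)$ is interior and $f$ is persistent there, then $z+t\zeta\in\mathcal A$ for each smooth $\zeta$ and all small $|t|$.*

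*Proof.* The point $x=\gamma(z)$ is smooth by Lemma 4.2. It is joined to $0$ in $O_\infty$ by the path $r(tx)$. By (E3) and (4.1), the linearization is sc-Fredholm of index $\operatorname{ind}L+\dim N-d=0$. Its kernel consists of smooth vectors annihilated by $D_u\Phi(g(z),z)$, so the kernel is zero by (4.3).

For the second assertion, replace $z$ by $z+t\zeta$ in (4.6). This is a nondegenerate deformation. The zeros supplied by persistence are small solutions, because $\|g(z)\|_0\le\eta/2$. ∎

We use the continuity method in the following form, which follows from (S1). Let $\mathcal C\subset\mathcal B$ be a convex set of smooth parameters that meets $\mathcal A$. If $\mathcal A$ meets every segment of $\mathcal C$ in a relatively open set, then $\mathcal C\subset\mathcal A$.

**Proposition 4.4.** *In each of the following cases, $\mathcal A$ contains a neighbourhood of $0$ in $Q\oplus Y_2$.*

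- (a) *$f$ is persistent at all interior smooth points of $O$.*
- (b) *$O$ has no boundary, $\phi:O\to\mathbb R$ is sc-smooth with $\phi(0)=0$ and $d\phi(0)\ne0$, and $f$ is persistent at all smooth points where $\phi\ne0$.*

*Proof.* (a) Let $\mathcal C$ consist of the smooth $z\in\mathcal B$ with $c\in\operatorname{int}Q$. Choose a smooth $h\in T$ with $\pi h\in\operatorname{int}Q$. Since $\pi r(th)=t\pi h+o(t)$, fact (S3) gives $\iota(r(th))\in\mathcal A\cap\mathcal C$ for small $t>0$.

For $z\in\mathcal A\cap\mathcal C$ the point $\gamma(z)$ is interior, because $\pi\gamma(z)=c$. Lemma 4.3 therefore gives $\mathcal C\subset\mathcal A$. As $\mathcal C$ is dense in $\mathcal B$, we get $\mathcal A=\mathcal B$.

(b) Extend $\phi$ to $U$ by composing with $r$, and put $\psi=\phi\circ\gamma$ on $\mathcal A$. We first show that $\psi$ is almost linear.

For $z,z'\in\mathcal A$, let $\zeta=z-z'$ and $\Delta=g(z)-g(z')$. Since $\Phi$ is $C^1$ from level $1$ to level $0$, estimate (4.5) gives, as $\delta\to0$,
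$$\|\Delta-G\zeta\|_0\le C\|A(\Delta-G\zeta)\|_0=C\|D\Phi(0,0)(\Delta,\zeta)\|_0=o(1)\|\zeta\|_1.$$
Let $\alpha(\zeta)$ be $D\phi(0)$ applied to the $T$-component of $G\zeta$. The function $\phi$ is $C^1$ on level $1$, and $D\phi(0)$ is bounded on level $0$. So for any $\varepsilon>0$ we may shrink $\delta$ to obtain
$$|\psi(z)-\psi(z')-\alpha(z-z')|\le\varepsilon\|z-z'\|_1\qquad(z,z'\in\mathcal A).\tag{4.7}$$

Choose a smooth $h\in T$ with $D\phi(0)h=1$, and set $v=(\pi h,qLh)$. Then $Gv=(h,(1-q)Lh)$, so $\alpha(v)=1$. Fix $\varepsilon$ with $\varepsilon\|v\|_1<1$, and then fix $\delta$. Consider the convex sets
$$\mathcal C^\pm=\{z\in\mathcal B\text{ smooth}:\ \pm\alpha(z)>\varepsilon\|z\|_1\}.$$
By (4.7) with $z'=0$, the function $\psi$ does not vanish on $\mathcal A\cap\mathcal C^\pm$. This set contains $\iota(r(\pm th))=\pm tv+o(t)$ for small $t>0$. By Lemma 4.3, $\mathcal C^\pm\subset\mathcal A$.

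Fix $\tau>0$ with $\pm\tau v\in\mathcal C^\pm$. If $z$ is smooth and near $0$ on level $2$, then $z\pm\tau v\in\mathcal C^\pm$. Hence the closed set
$$I=\{t\in[-\tau,\tau]:z+tv\in\mathcal A\}$$
contains both endpoints.

Suppose $(t_1,t_2)$ were a component of the complement of $I$. Lemma 4.3 would force $\psi(z+t_1v)=\psi(z+t_2v)=0$. Then (4.7) would give $1\le\varepsilon\|v\|_1$, a contradiction. Thus $0\in I$, that is, $z\in\mathcal A$. Density of smooth parameters and (S1) finish the proof. ∎

## 5. The solution is sc-smooth

**Lemma 5.1.** *Let $\Phi(u,z)$ be an sc-smooth germ at $(0,0)$ on a product of partial quadrants in $\mathcal E\oplus P$, where $\mathcal E$ has reflexive levels. Suppose (4.2) holds for all $m\ge2$. Let $g$ satisfy $g(0)=0$ and $\Phi(g(z),z)=0$. Suppose that for every $m\ge2$ it is defined near $0$ on level $m$ and is continuous there into $\mathcal E_m$. Then $g$ is an sc-smooth germ from $P^2$ to $\mathcal E^2$.*

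*Proof.* Fix $m\ge2$, and let $z$ be near $0$ on level $m+1$.

*Directional derivatives.* Let $\zeta\in P_{m+1}$ point into the quadrant at $z$. By (4.4), the quotients $h_t=(g(z+t\zeta)-g(z))/t$ are bounded in $\mathcal E_m$ as $t\downarrow0$. Since $\Phi$ is differentiable from level $m$ to level $m-1$,
$$D\Phi(g(z),z)(h_t,\zeta)\to0\quad\text{on level }m-1.$$
By reflexivity and compactness of the embedding, every sequence $t\downarrow0$ has a subsequence along which $h_t$ converges in $\mathcal E_{m-1}$ to some $h\in\mathcal E_m$. The limit satisfies
$$D\Phi(g(z),z)(h,\zeta)=0.\tag{5.1}$$
By (4.3), this equation has at most one solution in $\mathcal E_m$. So $h_t\to h$ in $\mathcal E_{m-1}$.

These directions $\zeta$ span a dense subspace of $P_m$. By (4.3), $D_u\Phi(g(z),z)$ has closed range on level $m$. Hence (5.1) has a unique solution $h=H(z,\zeta)\in\mathcal E_m$ for every $\zeta\in P_m$, and it is linear in $\zeta$.

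*Continuity.* If $(z',\zeta')\to(z,\zeta)$ in $P_{m+1}\oplus P_m$, then (4.3) gives
$$\|H(z',\zeta')-H(z,\zeta)\|_m\le C\big\|D\Phi(g(z'),z')\big(H(z,\zeta),\zeta'\big)\big\|_m\to0.$$
A continuous curve with a continuous right derivative is the integral of that derivative. Therefore
$$g(z+\zeta)-g(z)=\int_0^1H(z+t\zeta,\zeta)\,dt.$$
The unit ball of $P_{m+1}$ is precompact in $P_m$, so
$$\|g(z+\zeta)-g(z)-H(z,\zeta)\|_m=o(\|\zeta\|_{m+1}).$$
Thus $g$ is an sc$^1$ germ, with $Dg(z)\zeta=H(z,\zeta)$.

*Higher derivatives.* As in the treatment of contraction germs in [HWZ1], we induct by passing to tangent maps. The germ $Tg$ is continuous on all levels $m\ge2$ and solves $T\Phi=0$. We check (4.2) for $T\Phi$.

Let $u,u',z$ be near $0$ on level $m+2$, and let $h,h',\zeta$ be near $0$ on level $m+1$. By (4.3), and by (2.1) applied to $T\Phi$,
$$\|h-h'\|_m\le C\|D\Phi(u,z)(h,\zeta)-D\Phi(u',z)(h',\zeta)\|_m+C\|u-u'\|_{m+1}.$$
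The last term is controlled by (4.2) on level $m+1$. So $(T\Phi,Tg)$ satisfies the hypotheses of the lemma. By induction, every $T^jg$ is an sc$^1$ germ at the origin.

Since $T^jg$ commutes with the fibre dilations, the restriction to small fibre variables can be dropped. For each $l$, only the finitely many pairs $(j,m)$ with $j+m\le l$ restrict the neighbourhood of $0$ in $P_l$. Hence $g$ is an sc-smooth germ. ∎

## 6. Construction of the filling

**Proposition 6.1.** *If $\mathcal A$ contains a neighbourhood of $0$ in $Q\oplus Y_2$, then $f^2$ has a filling at $p$ with the normal form stated in Theorem A.*

*Proof.* By (S2) and Lemma 5.1, $g=(\gamma,\nu)$ is an sc-smooth germ after lifting by two, and $Dg(0)=G$. We lift all spaces by two for the rest of the proof.

Enlarge the chart by trivial factors:
$$\hat U=U\oplus Y,\quad\hat r(x,y)=(r(x),0),\qquad\hat F=F\oplus\ker\pi,\quad\hat\rho(x,y)(v,e)=(\rho(x)v,0).$$
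This is a tame strong bundle chart for the same bundle. Define
$$\bar f(x,y)=\Big(y+f(x),\ \ x-\gamma\big(\pi x,\,y+qf(x)\big)\Big).$$
The second component lies in $\ker\pi$, because $\pi\gamma(c,\cdot)=c$. The construction consists of two shears, in the manner of Klee's trick for extending homeomorphisms [K].

*Normal form.* Define
$$\Theta(x,y)=\Big(\pi x,\ \ y+qf(x),\ \ x-\gamma\big(\pi x,y+qf(x)\big)\Big)\in Q\oplus Y\oplus\ker\pi.$$
This is a germ of sc-diffeomorphism. Its inverse sends $(c,y',e)$ to $(x,y'-qf(x))$, where $x=\gamma(c,y')+e$. This $x$ lies in the quadrant, since $\pi x=c$. With $W=Y\oplus\ker\pi$ we have $\hat F=N\oplus W$, and
$$\bar f\circ\Theta^{-1}(c,w)=\big((1-q)f(x),\ w\big).$$
This is a basic germ with $B=0$.

*(F1).* By (S3), $\bar f(x,0)=(f(x),0)$ for $x\in O$ near $0$.

*(F2).* Suppose $\bar f(x,y)$ is fixed by $\hat\rho(x,y)$. Then $x=\gamma(\pi x,y+qf(x))\in O$ and $\rho(x)y=y$. The equation defining $\gamma$ gives
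$$f(x)=\rho(x)(y+qf(x)+n)$$
for some $n\in N$. Since $qf(x)-f(x)\in N$, this says that $y+\rho(x)n'=0$ for some $n'\in N$. Applying $1-q$ gives $(1-q)\rho(x)n'=0$.

The endomorphism $(1-q)\rho(x)|_N$ is the identity at $x=0$, so it is invertible for $x$ near $0$. Hence $n'=0$ and $y=0$, as required.

*(F3).* We have $\ker D\hat r(0)=\ker Dr(0)\oplus Y$. Since $Df(0)$ vanishes on $\ker Dr(0)$, the derivative in (F3) is
$$(h,y)\mapsto\big((1-\rho(0))y,\ h-\xi\big).$$
Here $\xi\in T$ is the unique vector with $\pi\xi=\pi h$ and $L\xi-\rho(0)y\in N$.

Given $(v,e)\in\ker\rho(0)\oplus\ker\pi$, any preimage must satisfy
$$h=(1-Dr(0))e,\qquad\xi=-Dr(0)e,\qquad y=q(v+L\xi).$$
These formulas do define a preimage. Indeed, $\pi h-\pi\xi=\pi e=0$, and $y\in v+L\xi+N$ with $L\xi+N\subset K$. So the derivative is an isomorphism.

Finally, add back the sc$^+$-section subtracted in §4, with second component $0$. It is annihilated by $1-\hat\rho$, so (F2) and (F3) are unaffected. ∎

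## 7. Proofs of the positive results

**Proof of Theorem A(2).** Let $\Sigma$ be the closure, within the interior smooth points, of the set where persistence fails. It is contained in the given thin set. We claim that $\Sigma$ is empty.

Suppose not. The space $X_\infty$ is locally completely metrizable, and hypersurfaces are locally closed in it. By Baire's theorem, a nonempty relatively open part of $\Sigma$ lies in one hypersurface $\{\phi=0\}$. So there are $k$ and an open set $V\subset X^k$ without boundary, contained in the domain of $\phi$, such that
$$\emptyset\ne\Sigma\cap V\subset\{\phi=0\}.$$

The section $f^k|_V$ is elliptic. Apply Proposition 4.4 to it at each smooth point, using case (a) where $\phi\ne0$ and case (b) where $\phi=0$. By Proposition 6.1, $f^{k+2}$ is sc-Fredholm on $V^2$. By Theorem A(1), $f$ is persistent on all of the open set $V_\infty$. This contradicts $\Sigma\cap V\neq\emptyset$.

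Thus $f$ is persistent at every interior smooth point. Now apply Propositions 4.4(a) and 6.1 to $f$ itself at every smooth point, including boundary points. ∎

**Proof of Theorem B.** The retraction $r(a,w)=(a,\Pi_aw)$ is tame. Conditions (E0) and (E3) hold by hypothesis.

For (E1), let $(a_j,w_j)\to(a,w)$ be as in that condition. The points $(a_j,\Pi_{a_j}w)$ converge to $(a,w)$ on level $m+1$. Hypothesis 3 gives $\|w_j-\Pi_{a_j}w\|_{m+1}\to0$.

For (E2), let $x=(a,w)$ and $x'=(a',w')$ be near $p$ on level $m+2$, and put $x''=r(a,w')$. By (2.1),
$$\|x''-x'\|_{m+1}+\|f(x'')-f(x')\|_{m+1}\le C|a-a'|.$$
Now apply hypothesis 3 to $x$ and $x''$. So $f$ is elliptic.

Fix a smooth point $p=(a_0,w_0)$. In §4, choose $\pi$ to include all coordinates of $a-a_0$. Let $\mathcal C_a$ be the convex set of smooth parameters in $\mathcal B$ with a given value of $a$. For $a$ near $a_0$ it meets $\mathcal A$, by (S3) applied to the point $(a,\Pi_aw_0)$.

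With $a$ fixed, (4.6) is a classical $C^1$ equation between fixed Banach spaces. Its linearization at $g(z)$ is invertible by Lemma 4.3. The classical implicit function theorem shows that $\mathcal A$ is open along the segments of $\mathcal C_a$. Hence $\mathcal C_a\subset\mathcal A$ for all $a$ near $a_0$. By density and (S1), $\mathcal A$ is a neighbourhood of $0$, and Proposition 6.1 applies. ∎

**Proof of Corollary C.** (1) By Theorem A(1), $f$ is elliptic and persistent. Conditions (E0)–(E2) restrict to $\tilde X$, and the index drops by $b$.

Consider a nondegenerate deformation of $f|_{\tilde X}$. Extend its sc$^+$ term to $X$ by precomposing with the coordinate projection to $\ker e$ followed by $r$, and postcomposing with $\rho(x)$. Append the equation $e(x)=0$. The result is a nondegenerate deformation of $f$ with the same zeros. So $f|_{\tilde X}$ is persistent, and Theorem A(2) applies.

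(2) Put $f=f_2\circ f_1$. Conditions (E0)–(E3) pass to compositions, using (2.1) for (E2). Proposition 4.4(a) uses persistence only for the deformations of Lemma 4.3. In the present trivial chart, these are the equations
$$\pi x=c_t,\qquad f_2(f_1(x))=y_t+n.\tag{7.1}$$
Let $(x_0,n_0)$ be a nondegenerate smooth solution at $t=0$. Choose a finite-dimensional space $N'$ of smooth vectors that covers the cokernel of $Df_2(f_1(x_0))$. By (H1) and (H2), the solutions $(v,n,n',t)$ of
$$f_2(v)=y_t+n+n',\qquad n'\in N',$$
near $(f_1(x_0),n_0,0,0)$ form a finite-dimensional manifold $M$ on which $dt\ne0$.

Locally, (7.1) is equivalent to the system
$$\pi x=c_t,\qquad n'=0,\qquad f_1(x)=v$$
for $x$ and a point of $M$. This system is sc-Fredholm by (H1). Eliminating the variations of $v$ and $n'$ shows that its linearization is bijective on $\{dt=0\}$, because (7.1) is nondegenerate. By (H2), the solution continues to all small $t$. So the proof of Proposition 4.4(a) goes through, and Proposition 6.1 applies. ∎

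## 8. The counterexamples

### 8.1 Proof of Theorem D

The map feeds each mode into a much higher one, in the spirit of the Nash–Moser counterexample of Łojasiewicz and Zehnder [ŁZ]. We arrange that its nonlinear part has a smoothing derivative, and yet roughly doubles the size of high modes on every level.

Choose a smooth function $\theta$ with $0\le\theta(s)\le2|s|$, with $\theta(s)=0$ for $|s|\le1$, and with $\theta(s)=2|s|$ for $|s|\ge2$. Then $\theta(s)\ge2|s|-4$. Choose integers $\mu_1=8$ and
$$\mu_{k+1}\ge2^kk\,\mu_k^{k(k+1)}\max_{1\le j\le k}\|\theta^{(j)}\|_\infty.$$
In particular, $\mu_{k+1}\ge2\mu_k$.

We work on sequences $x=\sum_{k\ge1}x_ke_k$ with $\|x\|_m^2=\sum\mu_k^{2m}x_k^2$. Sending $e_k$ to the cosine of frequency $\mu_k$ identifies this scale with an sc-direct summand of $(H^m(S^1))$. We extend the map by the identity on the complement.

Define
$$\varphi_k(s)=\mu_k^{-1}\sum_{l=0}^k\mu_{k+1}^{-l}\,\theta(\mu_k^{l+1}s),\qquad B(x)=\sum_{k\ge1}\varphi_k(x_k)e_{k+1},\qquad f=\mathrm{id}-B.$$
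If $|s|\le\mu_k^{-m}$, the terms with $l<m$ vanish together with their derivatives. This gives (8.1) and (8.2) below, and the term $l=m$ gives (8.3):
$$\mu_{k+1}^m\varphi_k(s)\le4\mu_k^m|s|\qquad\text{if }|s|\le\mu_k^{-m},\tag{8.1}$$
$$\mu_{k+1}^m|\varphi_k^{(j)}(s)|\le2^{-k}\qquad\text{if }|s|\le\mu_k^{-m-1}\text{ and }1\le j\le k,\tag{8.2}$$
$$\mu_{k+1}^m\varphi_k(s)\ge2\mu_k^m|s|-4/\mu_k\qquad\text{if }k\ge m.\tag{8.3}$$

**Smoothness.** Near any point of $E_m$, we have $|x_k|\le\mu_k^{-m}$ for all $k$ beyond a fixed index. By (8.1), the tails of $B(x)$ are then controlled by those of $x$. So $B:E_m\to E_m$ is continuous.

Near any point of $E_{m+1}$, estimate (8.2) shows that the series of $j$-th derivatives converges uniformly as a series of $j$-linear maps $E_0\times\dots\times E_0\to E_m$. Hence $B:E_{m+1}\to E_m$ and $DB:E_{m+1}\to\mathcal L(E_0,E_m)$ are $C^\infty$.

It follows that $B$ is sc$^1$. The second component of $TB(x,h)=(B(x),DB(x)h)$ is classically smooth on every level, hence sc-smooth. By induction, $B$ is sc-smooth.

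For $x\in E_{m+1}$, the operator $DB(x)$ on $E_m$ is a norm limit of finite-rank operators. The operator $Df(x)=1-DB(x)$ is injective, since it is lower triangular with unit diagonal. By the Fredholm alternative it is invertible. This proves assertion 1 and (E3). Norm continuity of $Df$ and the mean value inequality give (E2).

**An a priori estimate.** Let $x\in E_0$ and $y=f(x)\in E_m$. We claim that
$$\mu_k^m|x_k|\le\frac4{\mu_k}+\sum_{j\ge1}2^{-j}\mu_{k+j}^m|y_{k+j}|\qquad(k\ge m).\tag{8.4}$$
Put $u_k=\mu_k^m|x_k|$. Since $x_{k+1}=y_{k+1}+\varphi_k(x_k)$, estimate (8.3) gives
$$2u_k\le u_{k+1}+\mu_{k+1}^m|y_{k+1}|+4/\mu_k.$$
Iterating proves (8.4), provided $(u_k)$ is bounded. For $m=0$ it is bounded because $x\in E_0$. For $m\ge1$, estimate (8.4) on level $m-1$ gives $u_k\le4+\|y\|_m$ for $k\ge m$. The claim follows by induction.

By Minkowski's inequality, the tails satisfy
$$\|x_{\ge k}\|_m\le5/\mu_k+\|y_{>k}\|_m\qquad(k\ge m).$$
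This proves (E0).

Now suppose $f(x^j)$ converges in $E_m$. Each coordinate of $x^j$ converges, by triangularity, and the tails are uniformly small. So $x^j$ converges in $E_m$. Triangularity also makes $f$ injective. Thus $f$ is a closed embedding on each level, and (E1) holds.

**The image is nowhere dense.** Suppose $y$ and $y+\tau e_k$ both lie in $f(E_m)$, with $k\ge m$. The $k$-th coordinates of their preimages differ by $\tau$. By (8.4),
$$\|\tau e_k\|_m\le8/\mu_k+2\|y_{>k}\|_m.$$
The right side tends to $0$ as $k\to\infty$. So for every $\varepsilon>0$, the point $y+\varepsilon\mu_k^{-m}e_k$ lies outside the image for large $k$. This proves assertion 2.

**Zero sets.** Choose a smooth $\omega:\mathbb R^d\to[0,\infty)$ with zero set $S$. Choose a smooth $\kappa:\mathbb R\to[0,1]$ with $\kappa(0)=0$ and $\kappa=1$ on $[1,\infty)$. Set
$$y(t)=\sum_k\kappa(k\omega(t))\,\mu_k^{-k}e_k.$$
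This map is smooth into every level. For $t\in S$ we have $y(t)=0$, and the only solution is $x=0$.

For $t\notin S$ we have $y_k(t)=\mu_k^{-k}$ for large $k$. A solution would satisfy $x_k\ge y_k(t)$, because $\varphi_{k-1}\ge0$. Then (8.4) with $m=k$ would give $1\le5/\mu_k$, which is false. ∎

### 8.2 Proof of Proposition E

We use the moving bump of [HWZ2, Lemma 1.23], as in [FZW]. Let $E_m=H^{m,\delta_m}(\mathbb R;\mathbb C)$, with exponential weights $0=\delta_0<\delta_1<\cdots$. Let $\beta$ be a real bump function of $L^2$-norm one, and put $\beta_t=\beta(\cdot+e^{1/t})$. Set $P_tx=\langle x,\beta_t\rangle\beta_t$ for $t>0$ and $P_t=0$ for $t\le0$. By the cited lemma, $(t,x)\mapsto P_tx$ is sc-smooth.

Define $\chi:\mathbb C\to\mathbb C$ by
$$\chi(a+ib)=\exp\big(\arctan a+i\pi+4i\arctan(2b-1)\big)-1.$$
This is a local diffeomorphism with all derivatives bounded. It satisfies $|\chi|<6$, and its zeros are exactly $0$ and $i$.

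Put $\varepsilon(t)=\exp(-e^{1/t^2})$ and $\eta(t)=e^{-1/\varepsilon(t)}$. Let $h_t=\mathrm{id}$ for $t\le0$, and
$$h_t(x)=x-P_tx+\eta(t)\,\chi\big(\langle x,\beta_t\rangle/\varepsilon(t)\big)\,\beta_t\qquad(t>0).$$
As $t\downarrow0$, each $t$-derivative of $\beta_t$ on each level, and each derivative of $\log\varepsilon(t)$, is $O(1/\varepsilon(t))$. So each derivative of the last term, as a map $\mathbb R\oplus E_0\to E_m$, is $O(\eta\varepsilon^{-M})$ for some $M$, locally uniformly in $x$. This tends to $0$. The last term is therefore classically smooth, and $h$ is sc-smooth.

For $t>0$, the operator $Dh_t(x)$ is the identity on $\ker P_t$ and a positive multiple of $D\chi$ on $\mathbb C\beta_t$. Hence it is an sc-isomorphism. The differential of $(t,x)\mapsto(t,h_t(x))$ is triangular, so it is invertible too.

Finally,
$$h^{-1}(0)=\{(t,0):t\in\mathbb R\}\cup\{(t,i\varepsilon(t)\beta_t):t>0\}.$$
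This set branches at the origin, so local injectivity fails. The points $(t,6\eta(t)\beta_t)$ tend to the origin on every level and are not in the image of $(t,x)\mapsto(t,h_t(x))$, so local surjectivity fails. ∎
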